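\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Parametric integrals of holomorphic Abel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a real analytic Abel function of an exponential map, for instance Kneser's superlogarithm. We prove that if an expansion of the real field is closed under parametric integration and defines the holomorphic continuation of $L$ to some half-strip about the real axis, then it defines the set of integers. Thus complex tetration belongs to no o-minimal structure that is closed under integration, whichever analytic solution of Abel's equation is chosen. The obstruction is an explicit periodic function, and we determine the rate of decay of its Fourier coefficients.
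\end{abstract}

\keywords{o-minimal, parametric integration, Abel equation, transexponential, Abel--Plana formula}

\maketitle

\section{Introduction}

We ask whether two operations of classical analysis can coexist in a tame structure: integration of families of functions, and continuous iteration of the exponential map. We use the basic language of definability over the real field $\rbar$, for which see~\cite{vdDM}. Definitions may use real parameters, $\C$ is identified with $\R^2$, and $\R_{\mathrm{an}}$ is the expansion of $\rbar$ by the restricted analytic functions. We put
\[
\Pi(a,h)=\{\zeta\in\C:\re\zeta>a,\ \abs{\im\zeta}<h\}.
\]

Call an expansion of $\rbar$ \emph{closed under integration} if $x\mapsto\int_\R u(x,t)\,dt$ is definable whenever $u\colon\R^{n+1}\to\R$ is definable and every $u(x,\cdot)$ is integrable. By Speissegger~\cite{Sp}, antiderivatives of continuous unary definable functions can be adjoined to any o-minimal expansion of $\rbar$ without loss of o-minimality. Much less is known in the presence of parameters. Parametric integrals of functions definable in $\R_{\mathrm{an}}$ are definable in $(\R_{\mathrm{an}},e^x)$ by Comte, Lion and Rolin~\cite{CLR}. Cluckers and D.~Miller~\cite{CM} showed that they lie in an algebra that is stable under further integration. See Kaiser~\cite{Ka} for the general framework.

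Fix $c\in\R$ and put $f(x)=e^x+c$. Every map $b^x$ with $b>1$ is affinely conjugate to one of these. By an \emph{analytic Abel function} we mean a real analytic function $L$ on a neighborhood of $+\infty$ such that
\[
L'>0,\qquad L(f(x))=L(x)+1 .
\]
Its inverse $E$ satisfies $E(v+1)=f(E(v))$, and so outgrows every iterate of $e^x$. The classical examples are due to Kneser~\cite{Kn} for $c=0$ and to Szekeres~\cite{Sz} for $c=-1$. There are many others, since $L$ may be replaced by $L+p\circ L$ for any analytic $1$-periodic $p$ with $p'>-1$. Boshernitzan~\cite{Bo} showed that such growth occurs in Hardy fields, and a transexponential o-minimal structure has recently been constructed~\cite{Tr}.

Abel's equation provides a complex continuation automatically.

\begin{proposition}\label{cont}
Let $L$ be an analytic Abel function and $h>0$. For all large $a$, the function $L$ extends holomorphically to $\Pi(a,h)$. The derivative of the extension has no zeros, and $\zeta L''(\zeta)/L'(\zeta)\to-1$ as $\zeta\to\infty$ in $\Pi(a,h)$.
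\end{proposition}

We write $L$ for the continuation too. It is slowly varying and shows no sign of oscillation, so one may ask: \emph{Can $L$ be chosen so that its continuation is definable in an o-minimal structure that is closed under integration?} The answer is no.

\begin{theorem}\label{main}
Let $L$ be an analytic Abel function. If an expansion of $\rbar$ is closed under integration and defines the restriction of $L$ to some half-strip $\Pi(a,h)$, then it defines $\Z$.
\end{theorem}

We do not settle the larger question of whether any o-minimal expansion of $\rbar$ is closed under integration. The theorem says that no such structure can contain complex tetration. Indeed, a single bounded function derived from $L$ is already excluded.

\begin{cor}
Let $\mathfrak R$ be closed under integration. Then $\mathfrak R$ defines $\Z$ in each of the following cases.
\begin{enumerate}
\item $\mathfrak R$ defines $L''/L'$ on some half-strip $\Pi(a,h)$.
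\item $\mathfrak R$ expands $\R_{\mathrm{an}}$ and, for some $h>0$, defines the germ at $+\infty$ of $x\mapsto\im L(x+ih)$.
\end{enumerate}
\end{cor}

\begin{proof}
Being closed under integration, $\mathfrak R$ defines $\log$ and $\arctan$. Hence it defines the principal complex logarithm, and the complex exponential on each horizontal strip. Take $a$ large.

In case~(1), integration along segments yields $\log L'$. Its imaginary part is bounded by Proposition~\ref{cont}, so $L'$ is definable, and hence so is $L$.

In case~(2), consider $\im L$ on the upper half of $\Pi(a,h)$. It is bounded and harmonic, and its boundary values are definable. The definable map $\cosh(\pi(\zeta-a)/h)$ sends this region conformally onto a half-plane, so $\im L$ is definable by Poisson's formula. The Cauchy--Riemann equations and reflection yield $L'$, and hence $L$.
\end{proof}

To prove Theorem~\ref{main}, we solve one difference equation in two ways and compare the results. Put
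\[
G(\zeta)=\exp(e^\zeta),\qquad
\omega=\frac{1}{2\pi i}\,G(\zeta)L'(\zeta)\,d\zeta,\qquad
\psi(s)=\sum_{n\geq0}\frac1{(s+n)^2}.
\]
Let $C_b$ be the boundary of $\Pi(b,\pi)$, oriented so that its vertical side is traversed upward. On the horizontal sides we have $G=\exp(-e^{\re\zeta})$. Fix a sufficiently large $a$. For $y\geq0$ and large real $v$, put
\begin{align*}
\kappa(y)&=\int_{C_a}e^{-yL}\,\omega,
&S(v)&=\int_0^\infty\frac{y\,e^{vy}}{1-e^{-y}}\,\kappa(y)\,dy,\\
H(v)&=e^{-c}\,\frac{E''(v+3)}{E'(v+3)},
&T(v)&=\int_{C_a\cap\{\re\zeta\leq E(v)\}}\psi(1+v-L)\,\omega .
\end{align*}
These functions are real, by symmetry of the contours. The equation in question is
\begin{equation}\label{diff}
U(v)-U(v-1)=(G\circ E)'(v).
\end{equation}
The chain rule shows that $H$ is a solution. We shall see that $S+T$ is another, up to an error that tends to $0$.

\begin{proposition}\label{definable}
Under the hypotheses of Theorem~\ref{main}, and for $a$ sufficiently large, $H$, $S$ and $T$ are definable.
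\end{proposition}

\begin{theorem}\label{periodic}
For every analytic Abel function $L$ there is a continuous $1$-periodic function $P$ such that $H-S-T=P+o(1)$ at $+\infty$. As the integer $l$ tends to $+\infty$,
\[
\log\abs{\int_0^1P(v)e^{2\pi ilv}\,dv}\ \sim\ -3\pi^2\,l\,L'(\log l).
\]
In particular, $P$ is not constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $F=H-S-T$ is definable, hence so is the set of $t\in\R$ such that $F(v+t)-F(v)\to0$ as $v\to\infty$. This set is the group of periods of $P$. It is a proper closed subgroup of $\R$ that contains $1$, so it equals $\frac1m\Z$ for some positive integer $m$.
\end{proof}

Several of the tools are borrowed. Integrals of $\exp(e^\zeta)$ around a half-strip are classical~\cite[Part~III, Problems~158--160]{PS}. So is the solution of difference equations by contour integrals; see Hurwitz~\cite{Hu}. C.~Miller and Speissegger~\cite{MS} expose an oscillating term by subtracting an Abel--Plana integral, and they define $\Z$ from limits of differences much as we have just done.

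\section{Proofs}

We write $\zeta=\xi+i\eta$ throughout.

\begin{proof}[Proof of Proposition~\ref{cont}]
Put $g(\zeta)=\log(\zeta-c)$. Choose $b$ so large that Abel's equation holds on $[b,\infty)$, that $f(x)>x+1$ there, and that $f(b)>c+3$. Choose $\delta\in(0,1)$ such that $L$ is holomorphic, with $L'\neq0$, near the closed $\delta$-neighborhood of $I=[b,f(b)]$.

If $x>f(b)$, then $\abs{g'}\leq1/2$ on the disc of radius $\delta$ about $x$, so $g$ maps this disc into the disc of radius $\delta$ about $g(x)$. Finitely many applications of $g$ bring $x$ into $I$. By induction, the formula $L=L\circ g+1$ continues $L$ to all these discs, with $L'\neq0$. The continuations agree on overlaps because they agree on $\R$. Thus $L$ is holomorphic on $\Pi(b,\delta)$. For large $a$ we have $g(\Pi(a,h))\subseteq\Pi(b,\delta)$, so the same formula continues $L$ to $\Pi(a,h)$.

The function $\Lambda=L''/L'$ satisfies
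\[
\Lambda(\zeta)=\frac{\Lambda(g(\zeta))-1}{\zeta-c}.
\]
By the same induction, $\Lambda$ is bounded on $\Pi(b,\delta)$. The identity now shows that $\Lambda\to0$ at $\infty$ in each half-strip. Applied once more, it shows that $\zeta\Lambda(\zeta)\to-1$.
\end{proof}

It follows that $L'$ is eventually decreasing on the real axis, and that $L'(\xi)=\xi^{-1+o(1)}$. Moreover, $L'(\xi+s)/L'(\xi)\to1$ uniformly for bounded complex $s$. \emph{From now on}, $a$ is so large that $L'$ decreases on $(a-1,\infty)$ and, on $\Pi(a-1,8)$,
\begin{equation}\label{est1}
\abs{\frac{L'(\zeta)}{L'(\xi)}-1}\leq\frac1{10},\qquad
\abs{L''(\zeta)}\leq\frac{L'(\xi)}{10},\qquad
\xi^{-2}\leq L'(\xi)\leq\frac1{100}.
\end{equation}
Integrating vertically, we obtain for $\eta\neq0$
\begin{equation}\label{est2}
\frac9{10}\leq\frac{\im L(\zeta)}{\eta L'(\xi)}\leq\frac{11}{10},\qquad
\abs{\frac{\im L'(\zeta)}{\im L(\zeta)}}\leq\frac19,\qquad
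\abs{\re L(\zeta)-L(\xi)}\leq\frac1{100}.
\end{equation}
In particular, $\im L$ is bounded, and it vanishes only on the real axis.

By Cauchy's theorem, $C_a$ may be replaced in the definition of $\kappa$ by any $C_b$ with $b\geq a$. Hence
\[
\abs{\kappa(y)}\leq e^{-y(L(b)-1)}\int_{C_b}\abs{\omega}.
\]
As $L(b)\to\infty$, the integral defining $S(v)$ converges absolutely for every $v$.

\begin{proof}[Proof of Proposition~\ref{definable}]
Recall that the principal logarithm is definable, as is the complex exponential on horizontal strips. By the formula $L=L\circ g+1$, the restriction of $L$ to $\Pi(a-1,8)$ is definable once $a$ is large. Hence so are $L'$, $E$ and $H$. The restriction of $G$ to $C_a$ is definable because $\im e^\zeta$ is bounded there.

For $\re s>0$, the Abel--Plana formula gives
\[
\psi(s)=\frac1s+\frac1{2s^2}+\int_0^\infty\frac{4st}{(s^2+t^2)^2}\,\frac{dt}{e^{2\pi t}-1}.
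\]
(This is the second derivative of Binet's second formula for $\log\Gamma$; see~\cite[\S12.32]{WW}.) Thus $\psi$ is definable on the right half-plane. By~\eqref{est2}, we have $\re(1+v-L)>0$ on the path of integration of $T(v)$. Hence $T$ is definable.

For $S$, it suffices to show that $\kappa$ is definable. On any bounded interval this is clear from the definition, as $y\im L$ is then bounded. For large $y$ we change the contour so that the exponent becomes real. For $\xi\geq a$ and $\abs\eta<\pi$, put
\[
Y(\xi,\eta)=\frac{e^\xi\sin\eta}{\im L(\xi+i\eta)},
\]
extended by continuity to $\eta=0$. This function is definable, positive, real analytic, and even in $\eta$. By~\eqref{est2},
\[
\partial_\xi\log Y\geq\frac89,\qquad Y(a,\eta)\leq y_0:=\frac{10\,e^a}{9L'(a)}.
\]
Hence, for $y>y_0$, the equation $Y(\xi,\eta)=y$ has a unique solution $\xi=\xi_y(\eta)>a$. The solution is analytic in $\eta$ and definable in $(y,\eta)$, and it tends to $\infty$ as $\abs\eta\to\pi$. It is increasing on $(\pi/2,\pi)$, because there
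\[
\partial_\eta\log Y=\cot\eta-\frac{\re L'}{\im L}<0 .
\]
So the two ends of the curve $\zeta_y(\eta)=\xi_y(\eta)+i\eta$ are monotone. They eventually lie in the region $3\pi/4\leq\abs\eta\leq\pi$, where $\abs G\leq\exp(-e^\xi/2)$ and, for fixed $y$, the function $e^{-yL}L'$ is bounded. Cauchy's theorem therefore gives the absolutely convergent integral
\[
\kappa(y)=\frac1{2\pi i}\int_{-\pi}^{\pi}
\exp\bigl(e^{\zeta_y}-yL(\zeta_y)\bigr)\,L'(\zeta_y)\,\zeta_y'\,d\eta .
\]
By the choice of the curve, $e^{\zeta_y}-yL(\zeta_y)$ is real. Thus the integrand is definable in $(y,\eta)$, and so $\kappa$ is definable.
\end{proof}

Up to exponentially small errors, the Fourier coefficients of $P$ will be given by values of
\[
K(\lambda)=\int_{a+i\pi}^{\infty+i\pi}\exp\bigl(e^\zeta+i\lambda L(\zeta)\bigr)L'(\zeta)\,d\zeta,\qquad\lambda>0 .
\]

\begin{proposition}\label{saddle}
As $\lambda\to\infty$, we have
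$\log\abs{K(\lambda)}\sim-\frac{3\pi}2\,\lambda L'(\log\lambda)$.
\end{proposition}

\begin{proof}
For large $\lambda$, let $x>a$ be the solution of $e^x=\lambda L'(x)$, and put $\mu=e^x$. Then $x\to\infty$ and $\mu=o(\lambda)$. By~\eqref{est1}, we have $x\sim\log\lambda$. Since $\xi L''(\xi)/L'(\xi)$ is bounded, it follows that $\mu\sim\lambda L'(\log\lambda)$. So we must show that $\log\abs K\sim-3\pi\mu/2$.

Put $\phi=e^\zeta+i\lambda L$. Replace the path of integration by the polygonal path through
\[
a+i\pi,\quad a+2\pi i,\quad x-\tfrac\pi2+2\pi i,\quad x+\tfrac\pi2+i\pi,\quad\infty+i\pi .
\]
On the first side, \eqref{est2} gives $\re\phi\leq e^a-\frac9{10}\pi\lambda L'(a)$, which is at most $-5\mu$ for large $\lambda$. On the second side we have $L'(\xi)\geq L'(x)$, so
\[
\re\phi\leq\bigl(e^{-\pi/2}-\tfrac95\pi\bigr)\mu\leq-5\mu .
\]
On the fourth side, $\re\phi\leq-e^\xi$ and $e^\xi\geq e^{\pi/2}\mu$. As $3\pi/2<4.8<e^{\pi/2}$, these three sides together contribute $O(e^{-4.8\mu})$.

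On the third side write $\zeta=x+s$. Then $\phi=i\lambda L(x)+\mu\,q_\lambda(s)$, where
\[
q_\lambda(s)=e^s+i\,\frac{L(x+s)-L(x)}{L'(x)}.
\]
Uniformly on bounded sets, $q_\lambda$ tends to $q(s)=e^s+is$, and $L'(x+s)/L'(x)$ tends to $1$. The function $q$ has a simple critical point at $s_0=3\pi i/2$. The third side is the segment $s=s_0+(1-i)\sigma$, $\abs\sigma\leq\pi/2$, and on it
\[
\re q(s)=-\frac{3\pi}2+\sigma-e^\sigma\sin\sigma .
\]
We have $\sigma-e^\sigma\sin\sigma<0$ for $0<\abs\sigma\leq\pi/2$. For $\sigma<0$ this is clear, and for $\sigma>0$ it follows from $(1+\sigma)(1-\sigma^2/6)>1$. Therefore the analytic function
\[
u(\sigma)=\frac{q(s_0+(1-i)\sigma)-q(s_0)}{\sigma^2},\qquad u(0)=-1,
\]
has strictly negative real part on $[-\pi/2,\pi/2]$.

For large $\lambda$, the function $q_\lambda$ has a critical point $s_\lambda$ with $s_\lambda\to s_0$. Translate the segment by $s_\lambda-s_0$. The two short pieces needed to restore its endpoints contribute $O(e^{-(3\pi/2+\epsilon)\mu})$ for some fixed $\epsilon>0$. Define $u_\lambda$ from $q_\lambda$ and $s_\lambda$ as $u$ was defined from $q$ and $s_0$. Then $u_\lambda\to u$ uniformly. By the substitution $\sigma=t/\sqrt\mu$ and dominated convergence, the translated segment contributes
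\[
(1-i)\sqrt{\pi/\mu}\;L'(x)\,\exp\bigl(i\lambda L(x)+\mu\,q_\lambda(s_\lambda)\bigr)\,(1+o(1)).
\]
Since $x^{-2}\leq L'(x)\leq1$, this term has modulus $\exp(-(3\pi/2+o(1))\mu)$. It dominates all the others, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
We have $E(v+2)=e^cG(E(v))+c$ and $E'(v+3)=e^{E(v+2)}E'(v+2)$. Taking logarithmic derivatives in the second identity shows that $H$ satisfies~\eqref{diff}.

Let $C'$ be the union of the two horizontal sides of $C_a$, and put
\[
T^*(v)=\int_{C_a}\psi(1+v-L)\,\omega,\qquad
Q(v)=\int_{C'}\frac{\pi^2}{\sin^2\pi(L-v)}\,\omega .
\]
We use the identity
\begin{equation}\label{refl}
\psi(s)+\psi(1-s)=\sum_{n\in\Z}\frac1{(s+n)^2}=\frac{\pi^2}{\sin^2\pi s}.
\end{equation}
On $C'$ we have $\abs{\im L}\geq\xi^{-2}$ by~\eqref{est1} and~\eqref{est2}. Hence $\sum_{n\in\Z}\abs{L-v+n}^{-2}=O(\xi^4)$ there, uniformly for real $v$. Since $G=\exp(-e^\xi)$ on $C'$, the function $Q$ is continuous and $1$-periodic on $\R$. For the same reason, $T^*$ is continuous for large $v$, and $T^*-T\to0$.

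Fix a large $v$, and take $b$ with $L(b)>v+1$. For $\re s>0$ we have $\psi(s)=\int_0^\infty ye^{-sy}(1-e^{-y})^{-1}\,dy$. By Fubini's theorem,
\[
S(v)=\int_{C_b}\psi(L-v)\,\omega .
\]
For $p\in\{a,a+1\}$, let $\gamma_p$ be the polygonal path from $a-i\pi$ through $p$ to $a+i\pi$. Suppose that $v-L(p)\notin\Z$, and move the contour from $C_b$ to $C'\cup\gamma_p$. As $L$ is real only on the real axis, the poles crossed are the points $E(v-n)$ with $0\leq n<v-L(p)$. The pole at $E(v-n)$ contributes $(G\circ E)'(v-n)$. In $T^*$, we may replace $C_a$ by $C'\cup\gamma_p$ without crossing a pole. Adding, and using~\eqref{refl}, we obtain
\begin{equation}\label{split}
S(v)+T^*(v)-Q(v)=\sum_{0\leq n<v-L(p)}(G\circ E)'(v-n)
+\int_{\gamma_p}\frac{\pi^2}{\sin^2\pi(L-v)}\,\omega .
\end{equation}

This formula has two consequences. First, $S+T^*$ satisfies~\eqref{diff} outside a discrete set, and hence for all large $v$ by continuity. So $H-S-T^*$ agrees near $+\infty$ with a continuous $1$-periodic function $P$, and $H-S-T=P+o(1)$.

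Second, the right side of~\eqref{split} is analytic near each large $v$ with $v-L(p)\notin\Z$. Since $0<L(a+1)-L(a)<1$, every $v$ satisfies this condition for one of the two values of $p$. Thus $S+T^*-Q$ is analytic near $+\infty$. So is $H$, and therefore the periodic function $P+Q$ is analytic on $\R$. Its Fourier coefficients are then $O(e^{-\epsilon\abs l})$ for some $\epsilon>0$.

It remains to compute the Fourier coefficients of $Q$. For $\pm\im s>0$,
\[
\frac{\pi^2}{\sin^2\pi s}=-4\pi^2\sum_{m\geq1}m\,e^{\pm2\pi ims}.
\]
Let $l\geq1$. By Fubini's theorem, only the upper side of $C'$ contributes to the integral of $Q(v)e^{2\pi ilv}$ over a period, and
\[
\int_0^1Q(v)e^{2\pi ilv}\,dv=2\pi il\,K(2\pi l).
\]
Hence
\[
\int_0^1P(v)e^{2\pi ilv}\,dv=-2\pi il\,K(2\pi l)+O(e^{-\epsilon l}).
\]
By Proposition~\ref{saddle}, $\log\abs{K(2\pi l)}\sim-3\pi^2lL'(\log l)$. The quantity $lL'(\log l)$ is $o(l)$ and is at least $l/(\log l)^2$. So neither the error term nor the factor $2\pi l$ affects the asymptotic formula.
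\end{proof}

\section*{Concluding remarks}

The proof needs the values of $L$ off the real axis, both to define $\kappa$ and to define $T$. We do not know whether an o-minimal structure that is closed under integration could define the restriction of an analytic Abel function to a real half-line. Nor have we proved that the expansion of $\rbar$ by the restriction of $L$ to a half-strip is o-minimal before any integrals are adjoined, although we expect that it is.

The function $P$ fails to be constant because it fails to be analytic, and this is why no choice of $L$ escapes. Replacing $L$ by $L+p\circ L$ changes $P$, but Theorem~\ref{periodic} applies to the new function as well. For $c=0$, repeated use of $xL'(x)=L'(\log x)$ shows that $lL'(\log l)$ is eventually smaller than each of
\[
\frac l{\log l},\qquad\frac l{\log l\,\log\log l},\qquad\dots
\]
Nevertheless, $\sum_lL'(\log l)/l$ diverges, because $L$ is unbounded. So the Fourier coefficients of $P$ decay at a rate very close to the Denjoy--Carleman threshold for quasianalyticity.

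This suggests a further question. \'Ecalle~\cite{Ec} discusses the apparent impossibility of preferring one transfinite iterate of the exponential to another. For Abel functions that are quasianalytic but not analytic, one could try to define $P$ by means of almost holomorphic continuations. The condition that $P$ be constant would then be a nonlinear equation for $L$. Theorem~\ref{periodic} says that it has no analytic solution. We do not know whether it has a quasianalytic solution, or whether such a solution would be unique up to an additive constant.

\end{document}
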